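\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\grad}{\nabla}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\ou}{\overline u}
\newcommand{\uu}{\underline u}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\title{The optimal H\"older exponent for elliptic equations that hold only
where the gradient is large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Imbert and Silvestre proved a H\"older estimate, with a small exponent, for
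functions that solve a uniformly elliptic equation only where their gradient is
large. We prove that their estimate holds with an exponent $\alpha\in(0,1)$ if
and only if $\alpha\le\alpha_*$, where $\alpha_*$ is the supremum of the
exponents in the Krylov--Safonov theorem for the same ellipticity constants. The
endpoint appears to be new even for equations that hold everywhere. In the plane
we obtain a Lipschitz estimate.
\end{abstract}

\section{Introduction}

The subject of this paper is the exact regularity of functions that satisfy a
uniformly elliptic equation with measurable coefficients where their gradient is
large, and no equation elsewhere. Imbert and Silvestre \cite{IS} showed that such
functions are H\"older continuous. We show that they have the same H\"older
exponents as the solutions of equations that hold everywhere, and that the best
exponent is attained whenever it is less than one.

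At a small scale, a H\"older singularity has a very large slope, so the missing
part of the equation should be negligible there. A compactness argument turns
this observation into a proof, but it loses part of the exponent. Two obstacles
stand in the way of the endpoint. First, the best exponent for uniformly
elliptic equations is only defined as a supremum, and the estimate could fail
there by a logarithm. Second, the difference of two solutions of the extremal
inequalities is not a solution, so approximations made at different scales
cannot be subtracted from each other.

Our main contribution is a gluing lemma that removes the first obstacle. Given a
solution whose oscillation decays slowly, we reproduce this slow decay a second
time inside a small ball. The operation costs a fixed factor and does not change
the ellipticity constants. If the endpoint estimate failed, repeating it would
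lower the exponent. For the second obstacle, we merge the approximations from all
scales into one function that solves one linear equation.

\paragraph{Main results.}
Fix $d\ge2$ and $0<\lambda\le\Lambda$. The Pucci operators are
\[
P^+(X)=\Lambda\tr X^+-\lambda\tr X^-,\qquad
P^-(X)=\lambda\tr X^+-\Lambda\tr X^- .
\]
Given $\gamma\ge0$, the operators of \cite{IS} are
\[
M^\pm(X,p)=\begin{cases}P^\pm(X)\pm\Lambda|p|&\text{if }|p|\ge\gamma,\\
\pm\infty&\text{otherwise.}\end{cases}
\]
We consider continuous functions $u:\overline{B_1}\to\R$ that satisfy, in the
viscosity sense,
\begin{equation}\label{e:main}
M^-(D^2u,\grad u)\le C_0,\qquad M^+(D^2u,\grad u)\ge-C_0,\qquad
|u|\le C_0\qquad\text{in }B_1,
\end{equation}
where $C_0>0$. These are the hypotheses of \cite[Theorem 1.1]{IS}.

Let $S(\Omega)$ be the class of continuous viscosity solutions of
$P^-(D^2u)\le0\le P^+(D^2u)$ in $\Omega$. For $0<r\le1$ we set
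\[
\omega(r)=\sup\{\osc_{B_r}u:\ u\in S(B_1),\ \osc_{B_1}u\le1\},
\]
and we define the \emph{Krylov--Safonov exponent}
\[
\alpha_*=\alpha_*(d,\Lambda/\lambda)
=\sup\Big\{\alpha\in(0,1):\ \sup_{0<r\le1}r^{-\alpha}\omega(r)<\infty\Big\}.
\]
It is positive by \cite{KS}. For $d\ge3$, the examples of Safonov \cite{Saf} show
that $\alpha_*\to0$ as $\Lambda/\lambda\to\infty$.

\begin{thm}[Optimal H\"older estimate]\label{t:holder}
Let $\alpha\in(0,1)$ with $\alpha\le\alpha_*$. Every solution of \eqref{e:main}
satisfies
\begin{equation}\label{e:holder}
\|u\|_{C^\alpha(B_{1/2})}\le C\big(C_0+C_0^{1-\alpha}\gamma^\alpha\big),
\end{equation}
where $C$ depends only on $d,\lambda,\Lambda$ and $\alpha$.

If $\alpha_*<1$, there are $u\in S(\R^d)$ and $c>0$ such that
\begin{equation}\label{e:extremal}
c\,r^{\alpha_*}\le\osc_{B_r}u\le c^{-1}r^{\alpha_*}\qquad\text{for all }r>0.
\end{equation}
\end{thm}

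\begin{remark}
The function in \eqref{e:extremal} solves \eqref{e:main} for every $\gamma\ge0$.
So when $\alpha_*<1$, the best modulus of continuity is exactly $r^{\alpha_*}$,
up to a constant. The growth in $\gamma$ in \eqref{e:holder} is also optimal, as
$u=C_0\sin(\gamma x_1/(2C_0))$ shows.
\end{remark}

Our second result concerns the exponent one. It applies when the uniformly
elliptic class has a gradient H\"older estimate, that is, when there are
$\delta>0$ and $C$ such that
\begin{equation}\label{e:H}
\|h\|_{C^{1,\delta}(B_{1/2})}\le C\|h\|_{L^\infty(B_1)}
\qquad\text{for all }h\in S(B_1).
\end{equation}

\begin{thm}[Lipschitz estimate]\label{t:lip}
Assume \eqref{e:H}. This is the case if $d=2$, and in any dimension if
$\Lambda/\lambda$ is close enough to $1$. Then every solution of \eqref{e:main}
satisfies
\[
\|u\|_{C^{0,1}(B_{1/2})}\le C(C_0+\gamma),
\]
where $C$ depends only on $d,\lambda,\Lambda$.
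\end{thm}

No higher regularity is possible for $\gamma>0$, because the differential
inequalities put no constraint on functions with Lipschitz constant less than
$\gamma$. One case is not settled here. If $\alpha_*=1$ and \eqref{e:H} fails, we
obtain every exponent below one, but we do not know whether the Lipschitz
estimate holds. We also do not compute $\alpha_*$, and the constant at the
endpoint comes from a compactness argument.

\paragraph{Known results.}
The estimate \eqref{e:holder} for some small exponent depending on
$d,\lambda,\Lambda$ is \cite[Theorem 1.1 and Remark 1.2]{IS}. We use it to start
a bootstrap. Mooney \cite{Moo} gave another proof and allowed a drift in $L^d$.
Phan \cite{Pha} allowed the equation to fail also on a closed purely
unrectifiable set of gradients. The exponent is unspecified in these works. Kim
and Lee \cite[Theorem 3.3]{KL} obtained explicit exponents for large-gradient
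equations when $\Lambda/\lambda$ is close to one.

Exponents strictly below $\alpha_*$ are within reach of Caffarelli's compactness
method \cite{Caf}, combined with \cite{IS} and with the fact that the set
$\{\grad u=0\}$ is removable for homogeneous equations \cite{IS2}. The substance
of Theorem~\ref{t:holder} is therefore the endpoint, for which we know no earlier
result even when $\gamma=0$. Sobral and Teixeira \cite{ST} study the analogous
endpoint gap in the $C^{1,\alpha}$ theory of fully nonlinear equations.

Several of our tools are borrowed. Inf-convolutions are classical, see \cite{CC}.
Lemma~\ref{l:insert} uses the penalization method of Lewy and Stampacchia
\cite{LS}; Jesus \cite{Jes} recently used a penalization to split solutions of
two-sided Pucci inequalities. Small errors can be absorbed into the coefficients
where the Hessian is strictly indefinite. This is familiar from the construction
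of counterexamples \cite{Saf,LST,Can}. The attainment of $\alpha_*$ is analogous
to Barabanov's theorem \cite{Bar} on products of matrices from an irreducible
family. The proof of Theorem~\ref{t:lip} combines an improvement of flatness, as
in \cite{Caf,Sav,IS2}, with a blow-up argument in the manner of \cite{Sim}.

\paragraph{Organization of the paper.}
Section~\ref{s:pre} collects the linear estimates and the approximation tools.
The gluing lemma is proved in Section~\ref{s:main}, together with the endpoint
estimate for the class $S$. Section~\ref{s:pert} shows that this estimate
survives perturbations. Theorems~\ref{t:holder} and~\ref{t:lip} are proved in
Sections~\ref{s:holder} and~\ref{s:lip}.

\section{Preliminaries}\label{s:pre}

\subsection{Scaling}

The function $\omega$ is nondecreasing, and $r\le\omega(r)\le1$. If
$u\in S(B_R(x))$ and $r\le R$, then
$\osc_{B_r(x)}u\le\omega(r/R)\osc_{B_R(x)}u$. Consequently
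\begin{equation}\label{e:sub}
\omega(rs)\le\omega(r)\omega(s)\qquad\text{and}\qquad\omega(r)\ge r^{\alpha_*}
\qquad\text{for }r,s\in(0,1].
\end{equation}
To see the second inequality, write $\omega(r_0)=r_0^a$ with $r_0<1$ and
$a\in[0,1]$. Iterating the first one gives $\omega(r)\le Cr^a$ for all $r$, so
$a\le\alpha_*$.

Let $\cN$ be the set of solutions of \eqref{e:main} with $C_0=\gamma=1$. If $u$
solves \eqref{e:main} and $B_s(x_0)\subset B_1$, a direct computation shows that
\begin{equation}\label{e:scale}
K^{-1}u(x_0+s\,\cdot\,)\in\cN\qquad\text{whenever }K\ge\max(C_0,s\gamma).
\end{equation}

\subsection{Linear equations with a localized source}

Let $\cL$ be the set of operators $L=\tr(a(x)D^2)$ with $a$ smooth in $\R^d$ and
$\lambda I\le a\le\Lambda I$. We use the standard solvability theory and maximum
principles for strong solutions \cite[Chapter 9]{GT}. We also use the following
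estimates from the same chapter. If $Lw=f$ in $B_{2r}$, then
\begin{align*}
\sup_{B_{2r}}|w|&\le\sup_{\partial B_{2r}}|w|+Cr\|f\|_{L^d(B_{2r})}
&&\text{(ABP)},\\
\sup_{B_r}w&\le C\Big(\inf_{B_r}w+r\|f\|_{L^d(B_{2r})}\Big)\quad\text{if }w\ge0
&&\text{(Harnack)},
\end{align*}
with $C=C(d,\lambda,\Lambda)$. The Harnack inequality implies an interior
H\"older estimate that is uniform over $\cL$.

The class $S$ is closed under locally uniform limits, and its locally bounded
subsets are locally equicontinuous \cite{CC}. Its elements satisfy the weak and
strong maximum principles and Hopf's boundary lemma, by the usual radial barrier.

\begin{lemma}\label{l:source}
Let $L\in\cL$, $0<r\le R$, and let $f\in L^{2d}(B_R)$ vanish outside $B_r$. Let
$Lw=f$ in $B_R$, with $w=0$ on $\partial B_R$. There is $x_0\in\overline{B_r}$
such that $w-w(x_0)$ does not change sign in $B_R$, and
\begin{equation}\label{e:vanish}
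\sup_{B_t(x_0)}|w-w(x_0)|\le Ct\|f\|_{L^d(B_{2t}(x_0))}
\qquad\text{whenever }B_{2t}(x_0)\subset B_R.
\end{equation}
Moreover $\osc_{B_r}w\le Cr\|f\|_{L^d}$. Here $C$ depends only on
$d,\lambda,\Lambda$.
\end{lemma}

\begin{proof}
Unless $w\equiv0$, it has a positive maximum or a negative minimum. By the
maximum principle in $B_R\setminus\overline{B_r}$, this value is attained at some
$x_0\in\overline{B_r}$. The Harnack inequality for $|w-w(x_0)|$ gives
\eqref{e:vanish}. The last assertion follows by taking $t=2r$ if $R\ge5r$, and
from the ABP estimate if $R<5r$.
\end{proof}

\subsection{Removing the gradient threshold}

The kernel in the next lemma has small curvature wherever its slope is less than
$\gamma$. This curvature bound takes the place of the missing equation. We write
$D^2v\le K$ when $v-K|x|^2/2$ is concave.

\begin{lemma}\label{l:conv}
Let $c_0,c_1,\gamma\ge0$, and let $u\in C(\overline{B_R})$ satisfy
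\[
P^-(D^2u)\le c_0+c_1|\grad u|,\qquad P^+(D^2u)\ge-c_0-c_1|\grad u|
\]
in $B_R$ wherever $|\grad u|\ge\gamma$. Let $\eps>0$ and $0<\rho<R/3$ be such
that $|u(x)-u(y)|\le\eps$ for $|x-y|\le\rho$. Set
\[
K=\frac{2\gamma}\rho+\frac{2\eps}{\rho^2},\qquad
F=c_0+c_1\Big(6\gamma+\frac{4\eps}\rho\Big)+\frac{2d\lambda\gamma}\rho.
\]
Then there are $\uu,\ou\in C(\overline{B_R})$ such that
\[
u-3\eps\le\uu\le u\le\ou\le u+3\eps,\qquad D^2\ou\le K,\qquad D^2\uu\ge-K,
\]
and $P^-(D^2\ou)\le F$, $P^+(D^2\uu)\ge-F$ in $B_{R-3\rho}$, with no restriction
on the gradient.
\end{lemma}

\begin{proof}
By the symmetry $u\mapsto-u$, it suffices to construct $\ou$. Let
\[
\varphi(z)=\frac\gamma\rho|z|^2+\frac\eps{\rho^2}\big((|z|-\rho)^+\big)^2,\qquad
\ou(x)=3\eps+\min_{y\in\overline{B_R}}\big(u(y)+\varphi(x-y)\big).
\]
The kernel is $C^1$ and $D^2\varphi\le K$. Hence $D^2\ou\le K$, and clearly
$\ou\le u+3\eps$. With $s=|x-y|/\rho$, we have
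\[
u(y)+\varphi(x-y)-u(x)\ge\eps\big[((s-1)^+)^2-1-s\big].
\]
The bracket is at least $-9/4$, and it is positive for $s>3$. So $\ou\ge u$, and
every minimizer satisfies $|x-y|\le3\rho$.

Let $\psi$ touch $\ou$ from below at $x\in B_{R-3\rho}$, and let $y\in B_R$ be a
minimizer for $x$. Then $\psi-\varphi(\cdot-y)$ has a local maximum at $x$. If
$|x-y|<\rho$, this gives $D^2\psi(x)\le(2\gamma/\rho)I$, so
$P^-(D^2\psi(x))\le F$. If $|x-y|\ge\rho$, it gives
\[
2\gamma\le|\grad\psi(x)|=|\grad\varphi(x-y)|\le6\gamma+4\eps/\rho.
\]
Up to a constant, $\psi(\cdot+x-y)$ touches $u$ from below at $y$. The inequality
for $u$ applies there, and again $P^-(D^2\psi(x))\le F$.
\end{proof}

\subsection{The insertion lemma}

Between a sub-solution and a super-solution we now insert a function that almost
solves a linear equation with the same ellipticity constants.

\begin{lemma}\label{l:insert}
Let $\uu\le\ou$ and $F\ge0$ be continuous functions in $\overline{B_R}$. Assume
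that, for some $K\ge0$,
\[
D^2\ou\le K,\qquad D^2\uu\ge-K,\qquad P^-(D^2\ou)\le F,\qquad
P^+(D^2\uu)\ge-F\qquad\text{in }B_R.
\]
Then there is $v\in W^{2,2d}_{\rm loc}(B_R)$ such that
\[
\uu\le v\le\ou,\qquad|\Delta v|\le dK,\qquad P^-(D^2v)\le F,\qquad
P^+(D^2v)\ge-F.
\]
For all $R'<R$ and $\eta>0$, there is $L\in\cL$ with
$\|(|Lv|-F)^+\|_{L^d(B_{R'})}\le\eta$.
\end{lemma}

\begin{proof}
For $j\ge1$, let $v_j\in C^2(B_R)\cap C(\overline{B_R})$ solve
\[
\Delta v_j=j(v_j-\ou)^+-j(\uu-v_j)^+\ \text{ in }B_R,\qquad
v_j=\ou\ \text{ on }\partial B_R.
\]
It exists by the method of sub- and super-solutions, using constants as barriers.
At a positive maximum of $v_j-\ou$ we have $\Delta v_j\le dK$. Hence
$j(v_j-\ou)^+\le dK$ everywhere, and likewise $j(\uu-v_j)^+\le dK$. A subsequence
converges locally uniformly to a function $v$ with $\uu\le v\le\ou$ and
$|\Delta v|\le dK$. In particular $v\in W^{2,2d}_{\rm loc}$. It is superharmonic
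in $\{v<\ou\}$ and subharmonic in $\{v>\uu\}$.

Let $\psi$ touch $v$ from below at $x$. If $v(x)=\ou(x)$, then $\psi$ also touches
$\ou$ from below. Otherwise $P^-(D^2\psi(x))\le\lambda\Delta\psi(x)\le0$. In both
cases $P^-(D^2\psi(x))\le F(x)$. The inequality for $P^+$ is symmetric.

Since $v$ is twice differentiable almost everywhere, both inequalities also hold
almost everywhere. For a fixed matrix $X$, the values of $\tr(aX)$ with
$\lambda I\le a\le\Lambda I$ fill the interval $[P^-(X),P^+(X)]$. So there is a
measurable $a(x)$ in this range with $|\tr(aD^2v)|\le F$. We extend $a$ by
$\lambda I$ and mollify it. The last assertion follows by dominated convergence.
\end{proof}

\begin{cor}\label{c:dense}
Let $u\in S(B_R)$, $R'<R$ and $\eta>0$. There are $L\in\cL$ and a smooth solution
$h$ of $Lh=0$ in $B_{R'}$ with $|h-u|\le\eta$.
\end{cor}

\begin{proof}
In an intermediate ball, apply Lemma~\ref{l:conv} with $c_0=c_1=\gamma=0$ and
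$\eps,\rho$ small, and then Lemma~\ref{l:insert} with $F=0$. Solve $Lh=0$ in
$B_{R'}$ with $h=v$ on the boundary. The ABP estimate bounds $h-v$.
\end{proof}

\section{Main new lemma}\label{s:main}

In this section we assume $\alpha_*<1$ and write $\alpha=\alpha_*$. Then
$\lambda<\Lambda$, since otherwise $S$ consists of harmonic functions. We call
$r\in(0,1]$ a \emph{doubling radius} if
\begin{equation}\label{e:doubling}
\omega(tr)\le2t^\alpha\omega(r)\qquad\text{for }1\le t\le1/r.
\end{equation}
At such radii, the first inequality in \eqref{e:sub} has a converse.

\begin{lemma}[Gluing]\label{l:glue}
There are $c>0$ and $r_0\in(0,1/4)$, depending only on $d,\lambda,\Lambda$, such
that every doubling radius $r\le r_0$ satisfies
\[
\omega(16r^2)\ge c\,\omega(r)^2.
\]
\end{lemma}

\subsection{The proof of the gluing lemma}

We join an outer operator to an inner one across an annulus where the operator is
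a multiple of the Laplacian. We show that the solution is not affine in the
annulus. This leaves room for a small source there, which we use to generate a
slowly decaying solution of the inner equation.

\begin{proof}[Proof of Lemma~\ref{l:glue}]
Suppose that there are doubling radii $r_n\to0$ such that
\begin{equation}\label{e:contra}
\omega(16r_n^2)/\omega_n^2\to0,\qquad\text{where }\omega_n=\omega(r_n).
\end{equation}
Set $R_n=1/(4r_n)$. Throughout, $n$ is large, we pass to subsequences freely, and
constants are independent of $n$.

\medskip\noindent\textbf{Step 1. The outer and inner operators.}

By the definition of $\omega$, there are $u_n\in S(B_{4R_n})$ with
\[
u_n(0)=0,\qquad\osc_{B_{4R_n}}u_n\le1/\omega_n,\qquad\osc_{B_1}u_n\ge1/2.
\]
By \eqref{e:doubling}, $\osc_{B_t}u_n\le2t^\alpha$ for $1\le t\le4R_n$. By
\eqref{e:sub}, for $|x|\le2R_n$ and $\rho\le1/2$,
\[
\osc_{B_\rho(x)}u_n\le\omega(2\rho r_n)/\omega_n\le\omega(2\rho).
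\]
Fix $\rho$ with $\omega(2\rho)\le1/24$. We apply Lemma~\ref{l:conv} in $B_{2R_n}$
with $\eps=1/24$ and $c_0=c_1=\gamma=0$, and then Lemma~\ref{l:insert}. We obtain
$v_n\in S(B_{2R_n-3\rho})$ and $L_n'\in\cL$ such that
\begin{equation}\label{e:vn}
|v_n-u_n|\le1/8,\qquad|\Delta v_n|\le C,\qquad
R_n\|L_n'v_n\|_{L^d(B_{R_n})}\to0.
\end{equation}
The functions $v_n$ converge locally uniformly to some $v\in S(\R^d)$. It satisfies
$\osc_{B_1}v\ge1/4$, and $\osc_{B_t}v\le3t^\alpha$ for $t\ge1$. Since $\alpha<1$,
it is not affine. Fix $N\ge3$ such that $v$ is not affine in $B_N$, and let
$A=\{1<|x|<N\}$.

Next we apply Corollary~\ref{c:dense} to $\omega_nu_n(R_n\,\cdot\,)\in S(B_4)$,
with error $\omega_n/8$. This gives $L_n''\in\cL$ and $h_n$ such that
\begin{equation}\label{e:hn}
L_n''h_n=0\ \text{ and }\ |h_n|\le2\ \text{ in }B_3,\qquad
\osc_{B_{4r_n}}h_n\ge\omega_n/4.
\end{equation}
With a partition of unity, we choose $L_n\in\cL$ such that
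\[
L_n=\begin{cases}
L_n''&\text{if }|x|\le1,\\
\lambda\Delta&\text{if }1+1/n\le|x|\le N-1/n,\\
L_n'&\text{if }|x|\ge N.
\end{cases}
\]
Let $U_n$ solve $L_nU_n=0$ in $B_{R_n}$, with $U_n=v_n$ on $\partial B_{R_n}$.

\medskip\noindent\textbf{Step 2. The solution does not flatten in the annulus.}

Let $w_n$ solve $L_nw_n=(L_n'-L_n)v_n$ in $B_{R_n}$ with zero boundary values.
Then $L_n(U_n-v_n-w_n)=-L_n'v_n$. By \eqref{e:vn} and the ABP estimate,
\[
\|U_n-v_n-w_n\|_{L^\infty(B_{R_n})}\to0.
\]
The source $(L_n'-L_n)v_n$ vanishes outside $B_N$. It is bounded in $L^{2d}$ by
\eqref{e:vn} and the Calder\'on--Zygmund estimate. Lemma~\ref{l:source} and
H\"older's inequality give points $x_n\in\overline{B_N}$ such that $w_n-w_n(x_n)$
does not change sign and
\[
|w_n(x)-w_n(x_n)|\le C|x-x_n|^{3/2}\qquad\text{for }|x-x_n|\le R_n/4.
\]
Thus the functions $U_n-w_n(x_n)\in S(B_{R_n})$ are locally uniformly bounded.
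They converge locally uniformly to some $U\in S(\R^d)$, which is harmonic in $A$.
We may assume $x_n\to x_\infty\in\overline{B_N}$. The function $w=U-v$ does not
change sign, and
\begin{equation}\label{e:flat}
|w(x)|\le C|x-x_\infty|^{3/2}.
\end{equation}

Suppose that $U$ equals an affine function $\ell$ in $A$. By the maximum
principle, $U=\ell$ in $B_N$. Hence $w=\ell-v\in S(B_N)$. Now \eqref{e:flat}
forces $w\equiv0$ in $B_N$. This follows from the strong maximum principle if
$|x_\infty|<N$, and from Hopf's lemma if $|x_\infty|=N$. So $v$ is affine in
$B_N$, contrary to the choice of $N$.

Since $A$ is connected and $U$ is analytic in $A$, the open set
\[
\Omega=\{x\in A:\ D^2U(x)\ne0\}
\]
therefore has full measure in $A$. Also, $D^2U_n\to D^2U$ locally uniformly in
$A$.

\medskip\noindent\textbf{Step 3. Generating $h_n$ by a source in the annulus.}

Let $\eta=1/512$. By \eqref{e:hn}, we may assume that $h_n$ converges uniformly in
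$\overline{B_1}$. So there is $g\in C_c^\infty(\R^d)$, independent of $n$, with
$|g-h_n|\le\eta$ in $\overline{B_1}$. Fix $G$ such that $|g|\le G$ and $|Lg|\le G$
for all $L\in\cL$. For $\kappa>0$, let $z_n$ be the strong solution of
\[
L_nz_n=\kappa\mathbf 1_A(z_n-g)\ \text{ in }B_{R_n},\qquad
z_n=0\ \text{ on }\partial B_{R_n}.
\]
Comparison with the constants $\pm G$ gives $|z_n|\le G$.

Choose a positive function $\psi\in C^\infty(\overline{B_N})$ with
\[
\psi=\eta+\frac G{2d\lambda}(1-|x|^2)\ \text{ in }\overline{B_1},\qquad
\psi\ge2G\ \text{ on }\partial B_N.
\]
Then $L_n\psi\le-G$ in $B_1$. Since $\min\psi>0$, we can fix $\kappa$ so large
that $(L_n-\kappa\mathbf 1_A)\psi\le-G$ almost everywhere in $B_N$, for all $n$.
On the other hand, $(L_n-\kappa\mathbf 1_A)(z_n-g)=-L_ng$. By comparison,
$|z_n-g|\le\psi$ in $B_N$. In particular $|z_n-h_n|\le2\eta$ on $\partial B_1$.
Both functions solve the equation for $L_n''$ in $B_1$, so
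\begin{equation}\label{e:zn}
\osc_{B_1}(z_n-h_n)\le4\eta.
\end{equation}

\medskip\noindent\textbf{Step 4. Moving the source into $\Omega$.}

The functions $z_n$ and $L_nz_n$ are uniformly bounded. We may thus assume that
$z_n$ converges uniformly in $\overline{B_N}$. Then the sources
$f_n=\kappa\mathbf 1_A(z_n-g)$ converge in $L^d(A)$. By Step 2,
$C_c^\infty(\Omega)$ is dense in $L^d(A)$. Take $f\in C_c^\infty(\Omega)$ close to
$\lim f_n$, and solve
\[
L_n\zeta_n=f\ \text{ in }B_{R_n},\qquad\zeta_n=0\ \text{ on }\partial B_{R_n}.
\]
By Lemma~\ref{l:source}, we can fix $f$ so that, for large $n$,
\[
\osc_{B_N}(\zeta_n-z_n)\le CN\|f-f_n\|_{L^d}\le4\eta.
\]
By \eqref{e:zn}, the function $\zeta_n-h_n\in S(B_1)$ has oscillation at most
$8\eta=1/64$ in $B_1$. By \eqref{e:doubling}, $\omega(4r_n)\le8\omega_n$. Together
with \eqref{e:hn}, this gives
\begin{equation}\label{e:zeta}
\osc_{B_{4r_n}}\zeta_n\ge\frac{\omega_n}4-\frac{8\omega_n}{64}=\frac{\omega_n}8.
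\end{equation}
Moreover $\osc_{B_N}\zeta_n\le2G+1$, and $\lambda\Delta\zeta_n=f$ in a fixed
neighborhood of $\supp f$. Hence $|D^2\zeta_n|\le C$ on $\supp f$.

\medskip\noindent\textbf{Step 5. Absorbing the source.}

For $\tau>0$, consider the smooth functions $V_n^\pm=U_n\pm\tau\zeta_n$. Outside
$\supp f$ they solve $L_nV_n^\pm=0$. On the compact set $\supp f$, the matrix
$D^2U$ is nonzero and has trace zero. Since $\lambda<\Lambda$, we have there
\[
P^-(D^2U)<0<P^+(D^2U).
\]
We can therefore fix $\tau>0$ so small that $D^2V_n^\pm$ satisfies the same
inequalities on $\supp f$ for all large $n$. Thus $V_n^\pm\in S(B_{R_n})$.

Both functions equal $v_n$ on $\partial B_{R_n}$. The maximum principle and
\eqref{e:vn} give $\osc_{B_{R_n}}V_n^\pm\le2/\omega_n$. Since
$V_n^+-V_n^-=2\tau\zeta_n$, by \eqref{e:zeta} one of them has oscillation at least
$\tau\omega_n/8$ in $B_{4r_n}$. As $4r_n/R_n=16r_n^2$, we conclude that
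\[
\omega(16r_n^2)\ge\frac\tau{16}\,\omega_n^2.
\]
This contradicts \eqref{e:contra}.
\end{proof}

\subsection{The Krylov--Safonov exponent is attained}

\begin{prop}\label{p:attained}
If $\alpha_*<1$, there is $C_*=C_*(d,\lambda,\Lambda)$ such that
\[
r^{\alpha_*}\le\omega(r)\le C_*r^{\alpha_*}\qquad\text{for }0<r\le1.
\]
\end{prop}

\begin{proof}
The lower bound is in \eqref{e:sub}. Let
$Q(r)=\sup_{r\le s\le1}s^{-\alpha}\omega(s)$. By the definition of $\alpha_*$,
\begin{equation}\label{e:subpoly}
Q(r)\le C_\sigma r^{-\sigma}\qquad\text{for every }\sigma>0.
\end{equation}
Suppose that $Q(r)\to\infty$ as $r\to0$. Given $r$, choose $s\in[r,1]$ with
$s^{-\alpha}\omega(s)\ge Q(r)/2$. Then $s$ is a doubling radius. Since
$s^\alpha\le2/Q(r)$, we have $s\le r_0$ when $r$ is small. For all small $r$,
Lemma~\ref{l:glue} now gives
\[
Q(r^2)\ge(16s^2)^{-\alpha}\omega(16s^2)\ge c'Q(r)^2,\qquad c'=c/64.
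\]
Fix a small $r$ with $c'Q(r)\ge2$. By induction, $c'Q(r^{2^k})\ge2^{2^k}$ for all
$k$. This contradicts \eqref{e:subpoly} when $r^{-\sigma}<2$.
\end{proof}

\section{Perturbations at the endpoint}\label{s:pert}

The usual iteration over scales loses a constant factor at each step. We avoid
this loss by using one linear operator for all the scales.

\begin{prop}\label{p:pert}
Let $\alpha,\beta\in(0,1)$ be distinct, and assume that $\omega(r)\le C_*r^\alpha$
for all $r\in(0,1]$. Let $u\in C(\overline{B_1})$ with $|u|\le1$. Suppose that for
each $r\in(0,1]$ there are a semi-concave $\ou_r\in C(\overline{B_r})$ and a
semi-convex $\uu_r\in C(\overline{B_r})$ such that, in $B_r$,
\[
|\ou_r-u|\le r^\beta,\qquad|\uu_r-u|\le r^\beta,\qquad
P^-(D^2\ou_r)\le r^{\beta-2},\qquad P^+(D^2\uu_r)\ge-r^{\beta-2}.
\]
Then $\osc_{B_r}u\le Cr^{\min(\alpha,\beta)}$ for $r\le1$, where $C$ depends only
on $d,\lambda,\Lambda,\alpha,\beta$ and $C_*$.
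\end{prop}

\begin{proof}
Let $r_k=2^{-k}$, fix $m\ge1$, and set $\sigma(x)=\max(|x|,r_m)$. It suffices to
prove the estimate for $r=r_m$. The constants $C$ below do not depend on $m$.

\medskip\noindent\textbf{Step 1. Merging the scales.}

Define
\[
W_k=\ou_{r_k}+r_k^\beta\Big(1+\frac{8|x|^2}{r_k^2}\Big)\ \text{ in }
\overline{B_{r_k}},\qquad
\ou(x)=\min\{W_k(x):\ 0\le k\le m,\ |x|\le r_k\}.
\]
For $k\ge1$, on $\partial B_{r_k}$ we have
\[
W_k\ge u+8r_k^\beta>u+4r_{k-1}^\beta\ge W_{k-1}.
\]
So $W_k$ plays no role in the minimum near $\partial B_{r_k}$. It follows that
$\ou$ is continuous and semi-concave. Since $u\le W_k\le u+10r_k^\beta$, we have
$u\le\ou\le u+20\sigma^\beta$.

A test function that touches $\ou$ from below at $x\in B_1$ also touches some
$W_k$ from below, with $|x|<r_k$ and $k\le m$. Since
$P^-(D^2W_k)\le Cr_k^{\beta-2}$ and $r_k\ge\sigma(x)$, we get
$P^-(D^2\ou)\le C\sigma^{\beta-2}$ in $B_1$.

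We construct $\uu\le u$ symmetrically and apply Lemma~\ref{l:insert}. We obtain a
function $v$ and an operator $L\in\cL$ such that, in $B_{1/2}$,
\[
|v-u|\le20\sigma^\beta,\qquad Lv=f+e,\qquad|f|\le C\sigma^{\beta-2},\qquad
\|e\|_{L^d(B_{1/2})}\le r_m.
\]

\medskip\noindent\textbf{Step 2. Superposition.}

Write $f=\sum_{k=1}^mf_k$, where $f_k$ is the restriction of $f$ to
$B_{r_k}\setminus B_{r_{k+1}}$ for $k<m$, and to $B_{r_m}$ for $k=m$. Then
$\|f_k\|_{L^d}\le Cr_k^{\beta-1}$. In $B_{1/2}$, solve $Lw_k=f_k$ with zero
boundary values, and $Lh=0$ with $h=v$ on the boundary. By the ABP estimate,
\[
\Big|v-h-\sum_{k=1}^mw_k\Big|\le Cr_m.
\]
Since $h\in S(B_{1/2})$ and $|h|\le C$, we have
$\osc_{B_{r_m}}h\le Cr_m^\alpha$. Lemma~\ref{l:source} gives
$\osc_{B_{r_k}}w_k\le Cr_k^\beta$, and $w_k\in S(B_{r_{k+1}})$ for $k<m$. Therefore
\[
\osc_{B_{r_m}}w_k\le C(r_m/r_k)^\alpha r_k^\beta\qquad\text{for }1\le k\le m.
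\]
Adding these bounds, we obtain
\[
\osc_{B_{r_m}}u\le Cr_m^\beta+Cr_m^\alpha\sum_{k=0}^mr_k^{\beta-\alpha}
\le Cr_m^{\min(\alpha,\beta)}.\qedhere
\]
\end{proof}

\section{H\"older continuity}\label{s:holder}

\begin{proof}[Proof of Theorem~\ref{t:holder}]
We have $\omega(r)\le Cr^\alpha$. This holds by definition if $\alpha<\alpha_*$,
and by Proposition~\ref{p:attained} if $\alpha=\alpha_*$.

Call $a\in(0,1)$ \emph{good} if $\cN$ is bounded in $C^a(B_{1/2})$. By
\cite[Theorem 1.1]{IS}, some exponent $a_0=a_0(d,\lambda,\Lambda)$ is good. We
claim that if $a$ is good and $\beta:=2a/(1+a)$ is different from $\alpha$, then
$\min(\alpha,\beta)$ is good.

Let $u\in\cN$ and $r\le1/10$. We apply Lemma~\ref{l:conv} in $B_{5r}$, with
$c_0=\gamma=1$, $c_1=\Lambda$ and
\[
\rho=r^{2/(1+a)}\le r,\qquad\eps=C\rho^a=Cr^\beta.
\]
Then $F\le C/\rho=Cr^{\beta-2}$. Hence, for a large constant $C'$, the function
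$u(x/10)/C'$ satisfies the hypotheses of Proposition~\ref{p:pert}. It follows that
$\osc_{B_r}u\le Cr^{\min(\alpha,\beta)}$ for all $u\in\cN$ and $r\le1$. By
\eqref{e:scale}, this applies to $u(x_0+x/2)$ for every $x_0\in B_{1/2}$. The claim
is proved.

Let $a_{k+1}=2a_k/(1+a_k)$. Then $a_k^{-1}-1=2^{-k}(a_0^{-1}-1)$, so $a_k$
increases to $1$. After decreasing $a_0$, we may assume that $a_0<\alpha$ and that
no $a_k$ equals $\alpha$. Finitely many applications of the claim show that
$\alpha$ is good.

Now let $u$ solve \eqref{e:main}, let $x_0\in B_{1/2}$, and put
$s=\min(1/2,C_0/\gamma)$. By \eqref{e:scale}, $C_0^{-1}u(x_0+s\,\cdot\,)\in\cN$.
Thus
\[
|u(x)-u(x_0)|\le CC_0s^{-\alpha}|x-x_0|^\alpha
\]
for $|x-x_0|<s/2$. For the other points of $B_1$, the same bound follows from
$|u|\le C_0$. Since $s^{-\alpha}\le2+(\gamma/C_0)^\alpha$, we obtain
\eqref{e:holder}.

It remains to prove \eqref{e:extremal}. By the lower bound in
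Proposition~\ref{p:attained} at $r=n^{-2}$, there are $u_n\in S(B_n)$ with
\[
u_n(0)=0,\qquad\osc_{B_n}u_n\le n^{\alpha_*},\qquad
\osc_{B_{1/n}}u_n\ge\tfrac12n^{-\alpha_*}.
\]
For $1/n\le r\le n$, we apply the upper bound to the pairs of balls
$B_{1/n}\subset B_r$ and $B_r\subset B_n$. We get
\[
\frac{r^{\alpha_*}}{2C_*}\le\osc_{B_r}u_n\le C_*r^{\alpha_*}.
\]
A subsequence converges locally uniformly to the desired function.
\end{proof}

\section{Lipschitz continuity}\label{s:lip}

For smooth solutions of $Lh=0$ with $L\in\cL$, the estimate in \eqref{e:H} is
classical if $d=2$ (see \cite[Theorem 12.4]{GT}) or if $\Lambda/\lambda$ is close
to one (see \cite{Cor,Caf}). Corollary~\ref{c:dense} extends it to the class $S$.
From now on we assume \eqref{e:H}. Then $\alpha_*=1$, and Theorem~\ref{t:holder}
applies with $\alpha=1/2$.

We write $[v]_r$ for the $C^{1/2}$ seminorm of $v$ in $B_r$. Let $\cK(\eta)$ be the
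set of functions $v$ with $v(0)=0$ and $[v]_1\le1$ such that, for some $q\in\R^d$,
\[
P^-(D^2v)\le\eta(1+|\grad v|),\qquad P^+(D^2v)\ge-\eta(1+|\grad v|)
\]
in $B_1$ wherever $|\grad v-q|\ge\eta(1+|q|)$. If $v\in\cK(\eta)$ and
$B_s(x_0)\subset B_1$, then
\begin{equation}\label{e:Kscale}
s^{-1/2}\big(v(x_0+s\,\cdot\,)-v(x_0)\big)\in\cK(\eta),
\end{equation}
with $s^{1/2}q$ in place of $q$.

\begin{lemma}[Improvement of flatness]\label{l:flatness}
There are $\theta,\eta\in(0,1/2)$ and $C_1\ge1$ such that, for every
$v\in\cK(\eta)$, some $p\in\R^d$ satisfies $|p|\le C_1$ and
$[v-p\cdot x]_\theta\le\theta^{1/2}/2$.
\end{lemma}

\begin{proof}
Let $v_n\in\cK(\eta_n)$ with $\eta_n\to0$, and let $q_n$ be the corresponding
vectors. A subsequence converges uniformly to some $v$ with $|v|\le1$.

We first show that $v\in S(B_1)$. If $|q_n|\to\infty$, this follows from the usual
stability argument. Otherwise we may assume $q_n\to q$, and the same argument
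gives the homogeneous Pucci inequalities wherever $\grad v\ne q$. We then apply
Lemma~\ref{l:conv} to $v-q\cdot x$, with $c_0=c_1=0$, $\gamma=\rho^2$ and
$\eps=C\rho^{1/2}$. Both $\eps$ and $F$ tend to zero with $\rho$, so $v\in S(B_1)$.

Next we show that $[v_n-v]_{1/2}\to0$. Suppose not. The convergence is uniform, and
$v$ is Lipschitz in $B_{1/2}$ by \eqref{e:H}. So along a subsequence there are
$c>0$ and distinct points $x_n,y_n\in B_{1/2}$ with
\[
t_n:=|x_n-y_n|\to0,\qquad|v_n(x_n)-v_n(y_n)|\ge c\,t_n^{1/2}.
\]
Fix $\tau\in(0,1/2)$ and rescale $v_n$ by \eqref{e:Kscale}, with $x_0=x_n$ and
$s=t_n/\tau$. By the previous paragraph, a subsequence of the rescaled functions
converges uniformly to some $\tilde v\in S(B_1)$. It satisfies $|\tilde v|\le1$,
$\tilde v(0)=0$ and $\max_{\partial B_\tau}|\tilde v|\ge c\tau^{1/2}$. This
contradicts \eqref{e:H} if $\tau$ is small.

Finally, \eqref{e:H} gives $|\grad v(0)|\le C_1$ and
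$[v-\grad v(0)\cdot x]_\theta\le C\theta^{1/2+\delta}$, with constants independent
of the sequence. Fix $\theta$ with $C\theta^\delta\le1/4$. Along the subsequence,
the conclusion of the lemma then holds for $v_n$ with $p=\grad v(0)$, once $n$ is
large. Hence there is no sequence of counterexamples with $\eta_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lip}]
By \eqref{e:scale} with $s=1/2$ and $K=C_0+\gamma$, it suffices to prove that
$|u(x)-u(0)|\le C|x|$ for $u\in\cN$. Set
\[
r_0=\frac\eta{2+2C_1\Lambda},\qquad r_k=\theta^kr_0,\qquad
\Gamma=\max\big(2/\eta,\ r_0^{-1/2}[u]_{1/2}\big).
\]
By Theorem~\ref{t:holder}, $\Gamma\le C$. We construct vectors $p_k$ and numbers
$E_k$ such that
\begin{equation}\label{e:induction}
[u-p_k\cdot x]_{r_k}\le E_kr_k^{1/2},\qquad E_k\ge2^{-k}\Gamma,\qquad
|p_k|+2C_1E_k\le2C_1\Gamma.
\end{equation}
We start with $(p_0,E_0)=(0,\Gamma)$.

Assume \eqref{e:induction} for some $k$. If $E_k+|p_k|<1/\eta$, then
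$[u]_{r_k}\le(E_k+2|p_k|)r_k^{1/2}\le\Gamma r_k^{1/2}$. In that case we replace
$(p_k,E_k)$ by $(0,\Gamma)$, which preserves \eqref{e:induction}. So we may assume
that $E_k+|p_k|\ge1/\eta$. The function
\[
v(x)=\frac{u(r_kx)-u(0)-r_k\,p_k\cdot x}{r_kE_k}
\]
has $[v]_1\le1$. It satisfies
\[
P^-(D^2v)\le\frac{r_k(1+\Lambda|p_k|)}{E_k}+r_k\Lambda|\grad v|
\le\eta(1+|\grad v|),
\]
and the symmetric inequality for $P^+$, wherever $|\grad v-q|\ge1/E_k$, where
$q=-p_k/E_k$. Since $1/E_k\le\eta(1+|q|)$, we have $v\in\cK(\eta)$. With $p$ given
by Lemma~\ref{l:flatness}, the choices $p_{k+1}=p_k+E_kp$ and $E_{k+1}=E_k/2$
satisfy \eqref{e:induction} at step $k+1$.

From \eqref{e:induction}, we get
$|u(x)-u(0)|\le(E_k+|p_k|)r_k\le2C_1\Gamma r_k$ in $B_{r_k}$, for every $k$.
Together with $|u|\le1$, this proves the theorem.
\end{proof}

\end{document}
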